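\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath, amsthm, amssymb, amsfonts}
\usepackage[colorlinks=true, citecolor=blue, linkcolor=blue]{hyperref}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\title{A Merging Argument for Dense Linear Hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We simplify the proof of a theorem of Gishboliner and Solymosi related to the Brown-Erd\H{o}s-S\'os conjecture. For $r,k\ge 3$ and $n\ge (r-2)(k-2)+1$, their theorem finds $k$ edges on at most $(r-2)k+3$ vertices in any $n$-vertex linear $r$-uniform hypergraph with at least
\[\frac{k-2}{r^2((r-2)(k-2)+1)}n^2+\frac nr\]
edges. We replace their analysis of component densities by a single extremal choice, a partition with the fewest parts. We also settle the case of equality, where the original statement has exactly one exception: the Fano plane with $k=8$.
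\end{abstract}

\maketitle

\section{Introduction}

A hypergraph is called \textit{linear} when no pair of vertices lies in two edges. By an \textit{$(s,k)$-configuration} we mean $k$ distinct edges whose union has size at most $s$. The \textit{linear density} of a linear $r$-uniform hypergraph $H$ on $n$ vertices is the proportion of pairs that its edges cover,
\[c=|E(H)|\binom r2\Big/\binom n2 .\]
The conjecture of Brown, Erd\H{o}s and S\'os \cite{BES} predicts that, for fixed $r,k\ge3$, any fixed positive linear density forces an $((r-2)k+3,k)$-configuration once $n$ is large.

Ruzsa and Szemer\'edi \cite{RS} settled the case $r=k=3$, and versions that allow additional vertices are proved in \cite{CGLS,JMMS}. Building on a Ramsey-type result of Shapira and Tyomkyn \cite{ShT}, Keevash and Long \cite{KL} obtained the predicted configuration when $r$ is large in terms of the density. For triple systems, Santos and Tyomkyn \cite{SaT} showed that any fixed density above $4/5$ is enough. Gishboliner and Solymosi \cite[Theorem 1.1]{GS} then gave an explicit bound that implies both of these density results. The purpose of this note is to prove their bound more simply. Throughout, we write
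\begin{equation}\label{eq:alpha}
\alpha=\frac{k-2}{(r-2)(k-2)+1},\qquad\text{so that}\qquad \frac1\alpha=r-2+\frac1{k-2}.
\end{equation}

\begin{theorem}\label{thm:main}
Let $r,k\ge 3$ and $n\ge (r-2)(k-2)+1$. Every linear $r$-uniform hypergraph $H$ on $n$ vertices with
\begin{equation}\label{eq:main}
|E(H)|\ge \frac{\alpha n^2}{r^2}+\frac nr
\end{equation}
has an $((r-2)k+3,k)$-configuration, unless $k=8$ and $H$ is the Fano plane.
\end{theorem}

The exception does not appear in \cite{GS}, but it is necessary. For $(r,k,n)=(3,8,7)$ the right-hand side of \eqref{eq:main} is $14/3+7/3=7$, so the Fano plane satisfies the hypotheses without having eight edges. (The proof in \cite{GS} uses a strict inequality $e(G)>k-2$ where only $e(G)\ge k-2$ has been shown. This does not affect the asymptotic results there.) In every other case Theorem \ref{thm:main} is the statement of \cite{GS}.

We record two consequences, also from \cite{GS}. The first is the density form of the theorem.

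\begin{corollary}\label{cor:density}
For $r,k,n$ as in Theorem \ref{thm:main}, linear density
\[c>\frac{r-1}{r}\cdot\frac{\alpha n}{n-1}+\frac{r-1}{n-1}\]
forces an $((r-2)k+3,k)$-configuration. For triple systems the right-hand side is $\frac{2(k-2)}{3(k-1)}+O(\frac1n)$.
\end{corollary}

The second is the theorem of Keevash and Long.

\begin{corollary}\label{cor:KL}
Fix $c_0>0$, $r\ge 2+1/c_0$ and $k\ge3$. For all sufficiently large $n$, linear density at least $c_0$ forces an $((r-2)k+3,k)$-configuration.
\end{corollary}

Like Gishboliner and Solymosi, we use averaging to find an edge that meets many others, and look for the configuration among its neighbors. Their main work then lies in the Component Lemma \cite[Lemma 2.1]{GS}, which they apply to an auxiliary hypergraph. Its proof sorts the components by density, treats a large component separately, cuts the sorted list at a critical index, and bounds the densities on the two sides of the cut by different arguments. We work instead with \textit{chains}, lists of edges that obey the vertex bound of a connected hypergraph but need not be connected. A chain with a vertex to spare can absorb any other chain. Hence, after all possible mergers, the number of vertices in each chain is known exactly, and it only remains to add these numbers. No sorting, cutting or comparison of densities is needed.

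\section{The Merging Lemma}

The \textit{neighbors} of an edge $e$ are the other edges that meet $e$.

\begin{lemma}[Merging Lemma]\label{lem:merge}
Let $r,k\ge3$, and let $H$ be an $r$-uniform hypergraph on $n$ vertices with no $((r-2)k+3,k)$-configuration. If an edge $e$ has $D>k-2$ neighbors, then $D\le\alpha(n-r)$.
\end{lemma}

\begin{proof}
Call the $n-r$ vertices not in $e$ \textit{outer}. A \textit{chain} is a nonempty list of distinct neighbors of $e$ in which, for every $i$, the first $i$ edges cover at most $(r-2)i+1$ outer vertices. A chain has at most $k-2$ edges, since otherwise its first $k-1$ edges and $e$ would span at most $(r-2)(k-1)+1+r=(r-2)k+3$ vertices.

The neighbors of $e$ can be partitioned into chains, no two of which share an outer vertex. Indeed, start a list with any unused neighbor, append unused neighbors that share an outer vertex with the list for as long as possible, and then start a new list. The first edge of a list covers at most $r-1$ outer vertices, and each later edge adds at most $r-2$.

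Choose such a partition with the fewest chains, say $p$. Then $p\ge D/(k-2)>1$. If one of these chains had $j$ edges and covered at most $(r-2)j$ outer vertices, then appending any other one to it would give a chain, because the first $j+i$ edges would cover at most $(r-2)j+(r-2)i+1$ outer vertices. This would reduce $p$. So each chain with $j$ edges in the partition covers exactly $(r-2)j+1$ outer vertices. Adding over the chains and using \eqref{eq:alpha}, we get
\[n-r\ \ge\ (r-2)D+p\ \ge\ (r-2)D+\frac{D}{k-2}\ =\ \frac D\alpha. \qedhere\]
\end{proof}

\section{Proof of the Main Results}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that $H$ has no $((r-2)k+3,k)$-configuration. Write $m=|E(H)|>0$, write $d(x)$ for the degree of a vertex $x$, and let $D$ be the largest number of neighbors of an edge. By linearity, an edge $e$ has $\sum_{x\in e}d(x)-r$ neighbors. Averaging over $e$, and then using the Cauchy-Schwarz inequality, \eqref{eq:main} and the bound on $n$, we find
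\begin{equation}\label{eq:average}
D\ \ge\ \frac1m\sum_{x\in V(H)}d(x)^2-r\ \ge\ \frac{r^2m}{n}-r\ \ge\ \alpha n\ \ge\ k-2 .
\end{equation}
If $D>k-2$, then Lemma \ref{lem:merge} gives $D<\alpha n$, a contradiction.

So equality holds throughout \eqref{eq:average}, and we only have to recognize the Fano plane. Equality means that $H$ is regular of degree $d=rm/n$, that $r(d-1)=k-2$, and that $n=(r-2)(k-2)+1$. Thus $n\equiv1\pmod r$, and $nd=rm$ shows that $n$ divides $m$. Since $n\le(r-2)k+3$, any $k$ edges would form a forbidden configuration, so $m\le k-1\le n$. Therefore $m=n=k-1$, which gives in turn $r=3$, $d=3$, $k=8$ and $m=n=7$. A linear system of seven triples on seven points is the Fano plane.
\end{proof}

\begin{proof}[Proof of Corollaries \ref{cor:density} and \ref{cor:KL}]
Multiplied by $\frac{n(n-1)}{r(r-1)}$, the hypothesis of Corollary \ref{cor:density} becomes \eqref{eq:main} with strict inequality. Strictness excludes the exceptional case, so Theorem \ref{thm:main} gives the configuration. As $n\to\infty$, the threshold in Corollary \ref{cor:density} equals $\frac{r-1}{r}\alpha+O_r(\frac1n)$. The main term is $\frac{2(k-2)}{3(k-1)}$ when $r=3$, and it is always less than $\frac1{r-2}$. Corollary \ref{cor:KL} follows, since there $\frac1{r-2}\le c_0$.
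\end{proof}

\section{Acknowledgements}
\noindent
The bound, its corollaries, the averaging step \eqref{eq:average} and the connected ordering of the neighbors of one edge are due to Gishboliner and Solymosi \cite{GS}, and Lemma \ref{lem:merge} is a reformulation of what they extract from their Component Lemma. The idea of combining configurations that have vertices to spare and truncating the last one appears in \cite{ShT,KL} as well as in \cite{GS}. What this note adds is the proof by a partition into the fewest chains, and the treatment of equality.

\begin{thebibliography}{9}

\bibitem{BES}
W. G. Brown, P. Erd\H{o}s and V. T. S\'os, \textit{Some extremal problems on $r$-graphs}, in: New Directions in the Theory of Graphs, Academic Press, 1973, 53--63.

\bibitem{CGLS}
D. Conlon, L. Gishboliner, Y. Levanzov and A. Shapira, \textit{A new bound for the Brown-Erd\H{o}s-S\'os problem}, J. Combin. Theory Ser. B 158 (2023), 1--35.

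\bibitem{GS}
L. Gishboliner and J. Solymosi, \textit{A simple counting argument for dense linear hypergraphs}, arXiv:2606.25931, 2026.

\bibitem{JMMS}
O. Janzer, A. Methuku, A. Milojevi\'c and B. Sudakov, \textit{Power saving for the Brown-Erd\H{o}s-S\'os problem}, Discrete Analysis 2025:5, 16 pp.

\bibitem{KL}
P. Keevash and J. Long, \textit{The Brown-Erd\H{o}s-S\'os conjecture for hypergraphs of large uniformity}, arXiv:2007.14824, 2020.

\bibitem{RS}
I. Z. Ruzsa and E. Szemer\'edi, \textit{Triple systems with no six points carrying three triangles}, in: Combinatorics (Keszthely, 1976), Vol. II, North-Holland, 1978, 939--945.

\bibitem{SaT}
G. Santos and M. Tyomkyn, \textit{The Brown-Erd\H{o}s-S\'os conjecture in dense triple systems}, arXiv:2508.09841, 2025.

\bibitem{ShT}
A. Shapira and M. Tyomkyn, \textit{A Ramsey variant of the Brown-Erd\H{o}s-S\'os conjecture}, Bull. Lond. Math. Soc. 53 (2021), 1453--1469.

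\end{thebibliography}

\end{document}
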